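\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\G}{\mathcal G}
\newcommand{\C}{\mathbb C}

\title{Crossing Changes in the Chinese Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Przytycki and Sikora found how many times the rope of the Chinese Rings must
pass through one given arc in order to come free. We allow any two parts of the
puzzle to pass through each other, and prove a sharp inequality for the numbers
of such passages. It determines the cheapest solution for every assignment of
prices to pairs of parts. A second sharp inequality covers the solutions which
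put the frame back in place, that is, which perform a Habiro move. The proofs
use unitary representations, an Euler class, and some symplectic geometry.
\end{abstract}

\section{Introduction}

The Chinese Rings consist of $n$ columns of increasing height standing on a
common base. Every column but the last carries a ring at its top, and this ring
encircles the next column. An elastic loop, the rope, encircles the first
column, and the player has to take it off. To measure the difficulty of this
task, Kauffman \cite{K} joined the top of the last column to the base by an arc
$A$ and counted the passages of the rope through $A$. He conjectured that
$2^{n-1}$ passages are necessary, and Przytycki and Sikora \cite{PS} proved it.

The arc $A$ is only one of many places where the puzzle can be forced. We could
push the rope through one of the rings, or one ring through another, and we
could mix such moves in the hope that a few of each kind will do. We show
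that mixing never pays.

To make this precise, we build the puzzle out of wires in the ball $B$ which is
the complement of the base in $S^3$. For $1\le i<n$, the wire $L_i$ runs up the
$i$-th column, once around the $i$-th ring, and back down the column. The wire
$L_n$ is the last column followed by $A$. The tangle $L_1\cup\dots\cup L_n$ is
the {\em frame}. The rope is denoted by $L_0$ and is also called the $0$-th
ring. Each ring spans a flat disk which meets the rest of the puzzle only where
the next column pierces it.

A {\em solution} is a finite sequence of isotopies fixing $\partial B$ and of
crossing changes, after which the rope lies in a ball disjoint from the frame.
Any two different components may cross. The rope may cross itself, but a wire
may not. For $0\le i<j\le n$, let $c_{ij}$ be the number of crossing changes
between $L_i$ and $L_j$, and put
$$k(i,j)=\min(j,n-1)-i.$$

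\begin{theorem}\label{free}
Every solution of the Chinese Rings with $n$ columns satisfies
$$\sum_{0\le i<j\le n}\frac{c_{ij}}{2^{k(i,j)}}\ \ge\ 1.$$
For each pair $i<j$, equality is attained by a solution in which only $L_i$ and
$L_j$ cross.
\end{theorem}

The lower bound of \cite{PS} is the case in which all the $c_{ij}$ except
$c_{0n}$ vanish. More generally, if a crossing of $L_i$ with $L_j$ costs
$\pi_{ij}\in[0,\infty]$, then the cheapest solution costs exactly
$\min_{i<j}\pi_{ij}2^{k(i,j)}$.

A solution may leave the frame in a different position. We say that it
{\em restores the frame} if the final frame is isotopic to the initial one
relative to $\partial B$.

\begin{theorem}\label{restore}
Every solution which restores the frame satisfies
$$\sum_{1\le j\le n}\frac{c_{0j}}{2^{k(0,j)}}\ +
\sum_{1\le i<j\le n}\frac{c_{ij}}{2^{k(i,j)+1}}\ \ge\ 1.$$
For each pair $i<j$, equality is attained by such a solution in which only $L_i$
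and $L_j$ cross.
\end{theorem}

The ban on self-crossings of the wires cannot be lifted. Without it both
inequalities fail for $n=4$, as we show at the end of Section 2.

\medskip
\noindent{\bf Habiro Moves}\ It was observed in \cite{PS} that taking the rope
off, with the frame left in place, is one of the moves of Habiro \cite{H}. The
move is described by a tree with leaves $0,\dots,n$ whose $n-1$ trivalent
vertices lie along a path. If $d(i,j)$ is the number of trivalent vertices
between the leaves $i$ and $j$, then Theorem \ref{restore} takes the form
$\sum c_{ij}2^{-d(i,j)}\ge1$, which resembles Kraft's inequality for codes.

The closest later work known to us is that of Bosman, Davis, Martin, Otto and
Vance \cite{BDMOV,BDMV}. They show that if the linking numbers of a link vanish,
then two crossing changes for each pair of components, together with
self-crossings, kill its Milnor invariants up to any given length. All pairs are
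available there. In our theorems the cost grows exponentially once the
neighboring pairs are excluded.

\medskip
The proof in \cite{PS} counts letters in a word of a fixed free group. When the
wires cross one another the group changes, so we look instead for a unitary
representation which survives all the changes. Solving equations in $U(N)$ by a
topological argument is an idea of Gerstenhaber and Rothaus \cite{GR}. The use
of representations to bound the number of conjugates in a product is also
known; compare \cite{Ga}. Section 3 relies on Goldman's twist flows \cite{Go}
and on the $2$-forms of \cite{GHJW,AMM}. We verify the identities that we need.

\section{Proof}

We begin with the solutions which give equality. Fix $i<j$. The flat disk of the
$i$-th ring is pierced once by column $i+1$. Suppose that the ring spans a disk
pierced only by column $l$, where $l<j$. Push each piercing point up this column
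and over the whole flat disk of the $l$-th ring, nesting the resulting caps. The
new disk is pierced only by column $l+1$, and twice as often. In the end we
obtain an embedded disk pierced $2^{j-i-1}$ times by column $j$. That column has
two strands if $j<n$ and one if $j=n$, so the disk meets $L_j$ in $2^{k(i,j)}$
points.

Shrink the $i$-th ring across this disk. If $i=0$, the rope is now free and the
frame has not moved. If $i>0$, the wire $L_i$ has become a hairpin, which we
retract to the base. This empties ring $i-1$, which can be retracted in turn,
and so on until the rope is free. We may then put the rope aside and reverse the
motion of the frame, which doubles the number of crossing changes. This proves
the statements about equality in both theorems.

Both inequalities will follow from a stronger result.

\begin{theorem}\label{rec}
Given a solution, put $b_{ij}=c_{ij}$. If the solution restores the frame, we may
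instead put $b_{0j}=c_{0j}$ and $b_{ij}=c_{ij}/2$ for $i\ge1$. Define $r_n=1$ and,
for $i=n-1,\dots,0$,
$$r_i=m_i-\sum_{j>i}b_{ij}r_j,\qquad\text{where } m_{n-1}=1
\text{ and } m_i=2r_{i+1}\text{ for } i<n-1.$$
Then $r_i\le0$ for some $i$.
\end{theorem}

To deduce Theorems \ref{free} and \ref{restore}, put $u_n=1$ and
$u_i=r_i/2^{n-1-i}$ for $i<n$. Then
$$u_i=u_{i+1}-\sum_{j>i}b_{ij}2^{-k(i,j)}u_j.$$
If $\sum b_{ij}2^{-k(i,j)}<1$, descending induction gives $0<u_i\le1$ for all
$i$, contrary to Theorem \ref{rec}.

The recursion also excludes much more. Suppose that $c_{n-1,n}=0$ and that each
of $L_0,\dots,L_{n-2}$ crosses the wires of larger index at most once in total.
Then $r_0\ge\dots\ge r_n=1$, so there is no such solution, although the sum in
Theorem \ref{free} can be as large as $(n-1)/2$.

\medskip
We turn to the proof of Theorem \ref{rec}. Fix a solution, and identify $B$ with
$D^2\times[0,1]$ so that every wire runs from the bottom to the top. Each
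crossing change $p$ between two wires can be drawn as the insertion of a full
twist $\sigma^{2\epsilon_p}$, $\epsilon_p=\pm1$, into two adjacent upward strands
of a diagram of the frame, away from the rope. We fix such diagrams and call $p$
positive or negative according to $\epsilon_p$. The two signs change the linking
number of the two wires in opposite directions. Hence, if the frame is restored,
exactly half of the changes between $L_i$ and $L_j$ are positive. In particular
the $b_{ij}$ are integers.

We assume that $r_1,\dots,r_n>0$ and prove that $r_0\le0$. Let $N=2^{n-1}$. Since
$r_i\le2^{n-1-i}$ for $1\le i<n$, we have $r_1+\dots+r_n\le N$. Let $\G_i$ be the
manifold of orthogonal projections of rank $r_i$ in $\C^N$, and let
$\G=\G_1\times\dots\times\G_n$. Let $t>0$ be small and put $\tau=\sqrt{-1}\,t$.
For a projection $Y$, the matrix $e^{\tau Y}=1+(e^\tau-1)Y$ is unitary. We use
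the norm $\|Y\|^2=\tr YY^*$. Constants in $O(\cdot)$ depend on the solution and
its diagrams, but not on $t$ or on the projections.

A {\em coloring} of a diagram of the frame assigns a projection $Y\in\G_i$ to
each arc of $L_i$ so that the matrices $e^{\tau Y}$ satisfy the Wirtinger
relations. Thus it is a representation of the fundamental group of the complement
of the frame, with meridians in prescribed conjugacy classes. The image of a loop
will be called its {\em holonomy}.

\begin{proposition}\label{color}
For small $t$, every $X=(X_1,\dots,X_n)\in\G$ is the list of bottom colors of
exactly one coloring. This coloring depends smoothly on $X$, and all its colors
on $L_i$ are $X_i+O(t)$.
\end{proposition}

\begin{proof}
Given any assignment $(Y_a)$ of projections of the right ranks to the arcs,
define a new assignment $T(Y)$ by giving an arc $a$ of $L_i$ the projection
$g_aX_ig_a^{-1}$. Here $g_a$ is the ordered product of the matrices
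$e^{\pm\tau Y_b}$ over the overpasses $b$ which $L_i$ meets before reaching $a$.
The colorings with bottom colors $X$ are the fixed points of $T$. The matrix
$g_a$ is $1+O(t)$ and has Lipschitz constant $O(t)$ as a function of $Y$.
Therefore $T$ is a contraction of a compact space and has a unique fixed point.
Smoothness follows from the implicit function theorem.
\end{proof}

Thus $X$ determines a representation at every stage of the solution, and
isotopies preserve it. Consider a crossing change $p$ between wires $L_i$ and
$L_j$, $i<j$. Just before the change the two strands have colors
$Y=gX_ig^{-1}$ and $Y'=g'X_jg'^{-1}$, where $g$ and $g'$ are the matrices $g_a$
of the preceding proof. Put
$$f_p(X)=g^{-1}YY'g'=X_i\,g^{-1}g'\,X_j.$$
This is a linear map from the image of $X_j$ to the image of $X_i$, and it depends
continuously on $X$. We call $p$ {\em invisible} at $X$ if $f_p(X)=0$, that is, if
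$YY'=0$. In this case $Y$ and $Y'$ commute, so inserting the twist changes
neither the colors nor the holonomy of the rope.

Let $w(X)$ be the holonomy of the rope in the initial position.

\begin{proposition}\label{upper}
If all crossing changes between wires are invisible at $X$, then
$\rk(w(X)-1)\le\sum_j c_{0j}r_j$.
\end{proposition}

\begin{proof}
The function $g\mapsto\rk(g-1)$ is invariant under conjugation and subadditive
under products. A passage of the rope through $L_j$ multiplies its holonomy, up
to conjugacy, by some $e^{\pm\tau Y}$ with $\rk Y=r_j$. The other steps preserve
the conjugacy class of the holonomy, and at the end the holonomy is $1$.
\end{proof}

To bound this rank from below, define $K_n=X_n$ and
$K_i=X_iK_{i+1}-K_{i+1}X_i$.

\begin{proposition}\label{lead}
$w(X)=1\pm\tau^nK_1+O(t^{n+1})$.
\end{proposition}

\begin{proof}
Let $w_i$ be the holonomy of a loop around column $i$, so that $w=w_1$. We show
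that $w_i=1\pm\tau^{n-i+1}K_i+O(t^{n-i+2})$. The holonomy of any fixed loop is
$1+O(t)$, so this statement does not depend on the choice of a path to the base
point. It is clear for $i=n$.

For $i<n$, the loop around column $i$ bounds a punctured torus which surrounds
the $i$-th ring and misses the wires. One standard generator of this torus is a
meridian of $L_i$. The other is parallel to the ring, and so is freely homotopic
to the loop around column $i+1$. Hence $w_i$ is conjugate to a commutator of
matrices $a=1\pm\tau X_i+O(t^2)$ and $b=1\pm\tau^{n-i}K_{i+1}+O(t^{n-i+1})$. Now
use $aba^{-1}b^{-1}=1+(ab-ba)a^{-1}b^{-1}$.
\end{proof}

We need an $X$ at which $K_1$ has large rank and the crossing changes are
invisible. We have no control over the maps $f_p$. We therefore construct a
family of points $X$ on which the rank of $K_1$ is constant, and on which any
continuous maps of this shape have a common zero.

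Choose subspaces $H_n\subset\dots\subset H_1=\C^N$ with $\dim H_i=2^{n-i}$, and
isomorphisms $\iota_i$ from $H_{i+1}$ onto its orthogonal complement in $H_i$. We
define closed oriented manifolds $M_n,\dots,M_1$. A point of $M_i$ will determine
projections $X_n,\dots,X_i$ onto subspaces $V_n,\dots,V_i$ of $H_i$, in such a
way that $K_i$ has rank $m_{i-1}$.

Let $M_n$ be a point, with $V_n=H_n$. Given $M_{i+1}$, the images of $K_{i+1}$
form a complex vector bundle $U$ of rank $m_i$ over it. Let $M_i\to M_{i+1}$ be
the bundle of Grassmannians of $r_i$-dimensional subspaces $E\subset U$, and put
$$V_i=\{v+\iota_iv:\ v\in E\}.$$
We check the rank of $K_i$. The matrix $K_{i+1}$ is Hermitian or skew-Hermitian,
so it is invertible on $U\subset H_{i+1}$ and zero on $U^\perp$. Hence it maps
$V_i$ injectively into $H_{i+1}$, while $V_i\cap H_{i+1}=0$. Write
$X_i=\alpha\alpha^*$, where $\alpha:\C^{r_i}\to V_i$ is an isometry, and let
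$\beta=K_{i+1}\alpha$. The $N\times2r_i$ matrix $(\alpha\ \beta)$ is then
injective, and
$$K_i=\pm\alpha\beta^*-\beta\alpha^*=(\alpha\ \beta)
\begin{pmatrix}0&\pm1\\-1&0\end{pmatrix}(\alpha\ \beta)^*$$
has rank $2r_i=m_{i-1}$, as required.

\begin{proposition}\label{euler}
Choose $b_{ij}$ of the crossing changes between $L_i$ and $L_j$, for all
$1\le i<j\le n$. Then there is a point of $M_1$ at which all the chosen changes
are invisible.
\end{proposition}

\begin{proof}
For $1\le i<n$, consider the vector bundle
$$\mathcal E_i=\bigoplus_{j>i}\Hom(V_j,V_i)^{\oplus b_{ij}}$$
over $M_i$. On a fiber of $M_i\to M_{i+1}$ the spaces $V_j$, $j>i$, are constant,
and $V_i$ is isomorphic to the tautological bundle $E$. There $\mathcal E_i$ is
the sum of $\sum_jb_{ij}r_j=m_i-r_i$ copies of $E$, so its rank equals the complex
dimension of the fiber. Its Euler number on the fiber is $\pm1$. Indeed,
$m_i-r_i$ independent linear forms on $\C^{m_i}$ define a section of the dual
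bundle with exactly one zero, and this zero is transverse.

Integrating along the fibers of $M_1\to M_2\to\dots\to M_n$, we find that the
Euler number of $\mathcal E_1\oplus\dots\oplus\mathcal E_{n-1}$ over $M_1$ is
$\pm1$. The chosen maps $f_p$ form a continuous section of this bundle, which
must therefore vanish somewhere.
\end{proof}

When $b_{ij}=c_{ij}/2$ we can choose only half of the crossing changes. The next
proposition, proved in Section 3, takes care of the other half.

\begin{proposition}\label{half}
Suppose that the solution restores the frame and that $t$ is small. If all
positive crossing changes between wires are invisible at $X\in\G$, then so are
all negative ones.
\end{proposition}

We can now finish the proof of Theorem \ref{rec}. The matrix $K_1$ has rank $m_0$
on the compact manifold $M_1$, so its $m_0$-th largest singular value is bounded
away from zero. By Proposition \ref{lead}, for small $t$ we have
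$\rk(w-1)\ge m_0$ at every point of $M_1$. Fix such a $t$, small enough also for
Propositions \ref{color} and \ref{half}.

If $b_{ij}=c_{ij}$, apply Proposition \ref{euler} to all the crossing changes
between wires. In the other case apply it to the positive ones, and then use
Proposition \ref{half}. Either way we obtain a point of $M_1$ at which all these
changes are invisible. Proposition \ref{upper} gives $m_0\le\sum_jc_{0j}r_j$,
that is, $r_0\le0$.\qed

\medskip
\noindent{\bf Final Remark.} Let $n=4$ and allow the wires to cross themselves.
We describe a solution which restores the frame and has $c_{03}=4$, $c_{04}=2$,
and all other $c_{ij}=0$. The sums in both theorems then equal $3/4$.

Following Milnor \cite{M}, take the quotient of the group of the frame in which
each meridian $x_i$ commutes with its conjugates. This quotient is nilpotent of
class at most $4$. Its commutators of length $4$ are central and multilinear, and
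they vanish if some $x_i$ is repeated. As in Proposition \ref{lead}, the rope
represents $[x_1,[x_2,[x_3,x_4]]]^{\pm1}$, where $[a,b]=aba^{-1}b^{-1}$. Put
$u=[x_1,[x_2,x_3]]$, $v=[x_1,[x_2,x_4]]$ and $y=x_1x_2$. The Jacobi identity gives
\begin{align*}
[x_1,[x_2,[x_3,x_4]]]
&=[u,x_4]\ [[x_1,x_3],[x_2,x_4]]\ [[x_2,x_3],[x_1,x_4]]\ [x_3,v]\\
&=[u,x_4]\ [[y,x_3],[y,x_4]]\ [x_3,v].
\end{align*}
In the last line, the first factor is a product of two conjugates of
$x_4^{\pm1}$. The second is a product of four conjugates of $x_3^{\pm1}$, one of
which is $x_3^{-1}$ itself. The third factor is central and can be absorbed into
that one, since $x_3^{-1}[x_3,v]=vx_3^{-1}v^{-1}$.

After six suitable passages the rope is therefore a product of commutators of two
meridians of the same wire. Each such commutator forms a Borromean pattern with
two strands of that wire, and is removed by passing one strand through the other
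and back. The rope becomes null-homotopic, and it is then freed by crossing only
itself.

Two questions remain open. We have not described all the tables $(c_{ij})$ which
occur for solutions, only their least cost for each list of prices. We also do
not know whether $\sum c_{ij}2^{-d(i,j)}\ge1$ holds for the Habiro moves given by
trees of other shapes.

\section{Symplectic geometry involved in the proof of Theorem \ref{restore}}

Proposition \ref{half} has nothing to do with the rope or with the shape of the
frame. It is an instance of the following problem.

\medskip
\noindent{\bf Problem}\ A sequence of crossing changes between different
components takes a string link back to itself. How are the products $YY'$ at the
positive changes related to those at the negative changes?

\medskip
We shall see that the squares of their norms nearly balance. To prove this we
perform each crossing change gradually.

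Draw the diagrams so that a horizontal line, moving upward, meets the crossings,
maxima and minima one at a time. Label a point of this line by $e^{\tau Y}$ if it
lies on an upward strand of color $Y$, and by $e^{-\tau Y}$ if the strand points
downward. An extremum creates or removes a pair of adjacent labels $(y,y^{-1})$.
The crossing $\sigma$ acts on adjacent labels by $(x,y)\mapsto(xyx^{-1},x)$, and
$\sigma^{-1}$ acts by the inverse map. Hence $\sigma^2$ conjugates both $x$ and
$y$ by $xy$.

Let $p$ be a crossing change between $L_i$ and $L_j$, and let $s\in[0,1]$. In
place of the twist $\sigma^{2\epsilon_p}$, insert a box which conjugates the two
entering labels $x=e^{\tau Y}$ and $y=e^{\tau Y'}$ by
$$e^{\epsilon_psZ},\qquad\text{where } Z=\log(xy).$$
This matrix is $1+O(t)$ and has Lipschitz constant $O(t)$ in $(Y,Y')$. So the proof
of Proposition \ref{color} applies, with a contraction $T_s$, and gives a unique
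coloring with bottom colors $X$, smooth in $(X,s)$. For $s=0$ and $s=1$ it is the
coloring of the frame before and after the change. Let $\phi_p(X,s)\in\G$ be its
list of top colors, and put
$$\delta_p(X,s)=\|YY'\|,\qquad h_p(X,s)=\|Z\|^2-t^2(r_i+r_j).$$
The change $p$ is invisible at $X$ exactly when $\delta_p(X,0)=0$. In that case
the box does nothing, so by uniqueness $\delta_p(X,s)=0$ for all $s$.

\begin{proposition}\label{est}
For small $t$:
\begin{enumerate}
\item $h_p\ge t^2\delta_p^2$, and $h_p=0$ whenever $\delta_p=0$;
\item $\|\partial_s\phi_p\|=O(t\,\delta_p)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Two orthogonal projections split $\C^N$ orthogonally into invariant lines and
invariant planes, such that on each plane both have rank one and
$\kappa=\tr YY'\in(0,1)$. Both $h_p$ and $\delta_p^2=\tr YY'$ are sums over these
pieces. A line on which $Y=Y'=1$ contributes $2t^2$ to $h_p$ and $1$ to
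$\delta_p^2$. The other lines contribute nothing. On a plane, $xy$ has determinant
$e^{2\tau}$ and trace $e^\tau(2-4\kappa\sin^2\frac t2)$. Its eigenvalues therefore
have arguments $t\pm\psi$, where $\sin^2\frac\psi2=\kappa\sin^2\frac t2$. The plane
contributes $\kappa$ to $\delta_p^2$, and it contributes
$2\psi^2\ge8\kappa\sin^2\frac t2\ge t^2\kappa$ to $h_p$.

(2) At the fixed point, each component of $\partial_sT_s$ is zero or a unitary
conjugate of $\pm(ZY-YZ)$ or $\pm(ZY'-Y'Z)$. The commutators of $xy$ with $Y$ and
with $Y'$ are $O(t\delta_p)$. The same holds for $Z$, by the power series of the
logarithm. Since $T_s$ has Lipschitz constant $O(t)$, differentiating the fixed
point equation gives the claim.
\end{proof}

\begin{theorem}\label{form}
For small $t$ there is a closed $2$-form $\Omega$ on $\G$, of norm $O(t)$, such
that for every $p$ we have, on $\G\times[0,1]$,
$$\phi_p^*\Omega=\Omega-\epsilon_p\,ds\wedge dh_p.$$
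\end{theorem}

\begin{proof}
For smooth maps $a,b$ from a manifold to $U(N)$, put
$$\{a|b\}=\tr(a^{-1}da\wedge db\,b^{-1}).$$
Direct expansion gives
$$\{a|b\}+\{ab|c\}=\{b|c\}+\{a|bc\},\qquad \{a|a^{-1}\}=0,\qquad
\{b^{-1}|a^{-1}\}=-\{a|b\}.$$
Define $\{a_1|\dots|a_m\}=\sum_{l=2}^m\{a_1\cdots a_{l-1}|a_l\}$. By the first
identity, consecutive entries can be grouped:
\begin{equation}\label{group}
\{\dots|a_l|\dots|a_{l'}|\dots\}=\{\dots|a_l\cdots a_{l'}|\dots\}
+\{a_l|\dots|a_{l'}\}.
\end{equation}
If $y$ takes values in the conjugacy class of a constant matrix $\xi$, write
locally $y=g\xi g^{-1}$ and put
$$\omega(y)=\{g|\xi|g^{-1}\}=-\tr(\xi^{-1}\theta\xi\wedge\theta),\qquad
\theta=g^{-1}dg.$$
On two vectors at which $\theta$ has values $u$ and $v$, this form equals
$\tr((\xi u\xi^{-1}-\xi^{-1}u\xi)v)$. It vanishes if $u$ commutes with $\xi$, and
it is invariant under the centralizer of $\xi$, so it does not depend on the choice
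of $g$. The formula also shows that $\omega(y^{-1})=-\omega(y)$, and that
$\omega(e^{\tau Y})$ is a form of norm $O(t)$ on $\G_i$. From (\ref{group}) and
$\{g^{-1}|a^{-1}\}=-\{a|g\}$ we get
\begin{equation}\label{conj}
\omega(aya^{-1})=\{a|g|\xi|g^{-1}|a^{-1}\}=\omega(y)+\{a|y|a^{-1}\}.
\end{equation}

To a horizontal line with labels $y_1,\dots,y_m$ we associate the form
$$\Theta=\omega(y_1)+\dots+\omega(y_m)+\{y_1|\dots|y_m\}.$$
As the line moves upward, only two adjacent labels $x,y$ change at a time, and
their product stays the same. By (\ref{group}), it is enough to follow
$\omega(x)+\omega(y)+\{x|y\}$. For a pair $(y,y^{-1})$ this expression is zero, so
extrema do not change $\Theta$. Crossings do not change it either, since
$$\omega(xyx^{-1})+\{xyx^{-1}|x\}=\omega(y)+\{x|y|x^{-1}|x\}=\omega(y)+\{x|y\}.$$

At the box, write $z=xy=e^Z$ and $a=e^{\epsilon_psZ}$. By (\ref{group}) and
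(\ref{conj}), the increase of $\Theta$ is
$$\{a|x|a^{-1}|a|y|a^{-1}\}-\{x|y\}=\{a|z|a^{-1}\}=\{a|z\}-\{z|a\},$$
where the last step uses $az=za$. With $F_\lambda(u)=(1-e^{-\lambda u})/u$ we have
$$a^{-1}da=\epsilon_pZ\,ds+F_{\epsilon_ps}(\ad Z)\,dZ,\qquad
z^{-1}dz=F_1(\ad Z)\,dZ.$$
The same formulas with $-\ad Z$ in place of $\ad Z$ give $da\,a^{-1}$ and
$dz\,z^{-1}$. The operator $\ad Z$ is skew with respect to the trace form. Hence
$\{a|z\}$ and $\{z|a\}$ contain the same term
$\tr\big((F_1F_{\epsilon_ps})(\ad Z)\,dZ\wedge dZ\big)$, and their difference is
$$2\epsilon_p\,ds\wedge\tr(Z\,dZ)=-\epsilon_p\,ds\wedge dh_p.$$
Thus the form $\Theta$ on $\G$ defined by the labels
$e^{\tau X_1},\dots,e^{\tau X_n}$ satisfies the required identity. Its norm is
$O(t)$, because the differential of each label is $O(t)$.

It remains to make this form closed. The closed $3$-form
$\eta(a)=\frac13\tr(a^{-1}da)^3$ satisfies
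$d\{a|b\}=\eta(a)+\eta(b)-\eta(ab)$. Hence $d\omega(y)=-\eta(y)$ and
$d\Theta=-\eta(\mu)$, where $\mu=e^{\tau X_1}\cdots e^{\tau X_n}=1+O(t)$. Choose a
primitive $\varpi$ of $\eta$ near $1\in U(N)$, and put
$\Omega=\Theta+\mu^*\varpi$. This form is closed, and the added term is $O(t^2)$.
The product of the labels is the same on every horizontal line, so
$\mu(\phi_p(X,s))=\mu(X)$ and the added term does not affect the identity.
\end{proof}

\noindent{\it Proof of Proposition \ref{half}:}
The top colors depend only on $X$ and on the isotopy class of the frame. Since the
frame is restored, the paths $\phi_p(X,\cdot)$, taken in order, form a closed loop
$\phi(X,\cdot)$ in $\G$. Put
$$I(X)=\sum_p\epsilon_p\int_0^1h_p(X,s)\,ds,\qquad
\Delta(X)=\sum_p\int_0^1\delta_p(X,s)^2\,ds.$$
By Proposition \ref{est}(2) and the Cauchy--Schwarz inequality, the loop has length
$O(t\sqrt{\Delta(X)})$. It is therefore short, and we can fill it with the cone of
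shortest geodesics from its initial point. This cone has area $O(t^2\Delta(X))$.
The integral $J(X)$ of $\Omega$ over the cone is then $O(t^3\Delta(X))$.

Since $r_1+\dots+r_n\le N$, there is a point $X^0\in\G$ whose projections have
mutually orthogonal images. In its colorings every arc of $L_i$ has the color
$X^0_i$. Every crossing change involves two different wires, so all the $\delta_p$
vanish at $X^0$, and $I(X^0)=J(X^0)=0$.

Join $X^0$ to $X$ by a path $\gamma$ in $\G$. Along this path the cones sweep out a
solid cylinder. Stokes' theorem and Theorem \ref{form} give
$$J(X)=\pm\int_{\gamma\times S^1}\phi^*\Omega=\pm I(X).$$
Consequently $I(X)=O(t^3\Delta(X))$ for every $X\in\G$. This is the balance asked
for in the Problem.

Suppose now that all positive changes are invisible at $X$. Then they contribute
nothing to $I(X)$ or to $\Delta(X)$, and Proposition \ref{est}(1) gives
$|I(X)|\ge t^2\Delta(X)$. For small $t$ the two estimates force $\Delta(X)=0$.
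Hence $\delta_p(X,0)=0$ for every $p$.\qed

\end{document}
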